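\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\D{\partial}
\def\tP{\tilde P}
\def\cQ{\mathcal Q}
\def\cE{\mathcal E}
\def\cM{\mathcal M}

\title[A short proof of well-posedness for gSQG fronts]{A short proof of low regularity well-posedness for generalized surface quasi-geostrophic fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ai and Avadanei that the generalized surface quasi-geostrophic (gSQG) front equation is locally well-posed at $\alpha/2$ derivatives above scaling. A pointwise chain rule, obtained by one integration by parts, replaces their paradifferential normal form analysis. The proof applies directly to large data and gives unconditional uniqueness. It reaches the endpoint regularity for every $\alpha\in(0,2)$, including $H^2$ for SQG. We also determine exactly which low frequency indices are admissible.
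\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The generalized surface quasi-geostrophic equations
\[
\Theta_t+\mathbf u\cdot\nabla\Theta=0,\qquad \mathbf u=(-\Delta)^{-1+\frac\alpha2}\nabla^\perp\Theta,\qquad \alpha\in[0,2),
\]
include the planar Euler equation ($\alpha=0$) and the SQG equation ($\alpha=1$). A front is a solution that is constant on each side of the graph of a function $\varphi(t,\cdot):\R\to\R$. With the notation
\[
\Delta_yf(x)=f(x+y)-f(x),\qquad \delta^yf=y^{-1}\Delta_yf,
\]
the graph evolves by
\begin{equation}\label{front}
\D_t\varphi=L\varphi+N(\varphi),\qquad \varphi(0)=\varphi_0,
\end{equation}
where
\[
N(\varphi)=Q(\varphi,\varphi_x),\qquad Q(\varphi,v)=\int |y|^{-\alpha}F(\delta^y\varphi)\,\Delta_yv\,dy;
\]
see \cite{HS,AA}. For $\alpha>0$ we have $F(p)=1-(1+p^2)^{-\alpha/2}$ and
\[
L=-2\sin(\tfrac{\pi\alpha}{2})\Gamma(1-\alpha)|D|^{\alpha-1}\D_x\quad(\alpha\ne1),\qquad L=2\log|D|\,\D_x\quad(\alpha=1).
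\]
For $\alpha=0$ we follow the normalization of \cite{AA}, in which $F(p)=\frac1{2\pi}\log(1+p^2)$ and $L=-\frac12|D|^{-1}\D_x$. The scale invariant Sobolev space is $\dot H^{3/2}$.

Rodrigo \cite{R} constructed smooth periodic SQG fronts. For the related problem of patches, the Sobolev theory began with Gancedo \cite{G}. It was taken to lower regularity by Gancedo-Patel \cite{GP} and Gancedo-Nguyen-Patel \cite{GNP}, and Chen-Sun \cite{CS} recently reached $H^2$ for SQG patches.

For fronts on the line, small global solutions were obtained by C\'ordoba-G\'omez-Serrano-Ionescu \cite{CGI} when $\alpha>1$, and by Hunter-Shu-Zhang \cite{HSZ1,HSZ2} when $0<\alpha\le1$. Ai-Avadanei developed the low regularity theory, first for SQG \cite{AA1,AA2} and then for the whole family \cite{AA}. The purpose of this article is to simplify the proof of their main local result, \cite[Theorem 1.1]{AA}. Their separate theorem on small global solutions is not revisited. All comparisons with \cite{AA} refer to its arXiv version.

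\subsection{Main results}
As usual, elements of $\dot H^{s_0}\cap\dot H^s$ are taken modulo constants when $s_0\ge\frac12$.

\begin{theorem}\label{t:main}
Let $\alpha\in[0,2)$, $s_0<\frac32$ and $s\ge\frac{3+\alpha}2$, with $s>\frac32$ if $\alpha=0$. Assume that
\begin{equation}\label{range}
-\tfrac52<s_0\le1+\tfrac\alpha2 .
\end{equation}
Given $R>0$, there is a time $T=T(R)>0$ such that each $\varphi_0$ with $\|\varphi_0\|_{\dot H^{s_0}\cap\dot H^s}<R$ gives rise to exactly one solution of \eqref{front} in $C([0,T];\dot H^{s_0}\cap\dot H^s)$. In this space the solution has norm at most $C(R)$ and depends continuously on $\varphi_0$.
\end{theorem}

Condition \eqref{range} is not stated in \cite{AA}, and its upper bound is automatic for $\alpha\ge1$. It cannot be dropped.

\begin{proposition}\label{p:sharp}
If $\alpha,s_0,s$ satisfy the other hypotheses of Theorem~\ref{t:main} but violate \eqref{range}, then the conclusion of the theorem is false.
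\end{proposition}

Thus Theorem~\ref{t:main} contains every case in which the statement of \cite[Theorem 1.1]{AA} holds. It also contains the endpoint $\alpha=1$, $s=2$, which is excluded there.

\begin{remark}
When $1+\frac\alpha2<s_0<\frac32$, the equation is not even defined for all data. The function $\varphi=\langle x\rangle^{(1+\alpha)/2}$ lies in $\dot H^{s_0}\cap\dot H^s$, but the integrand of $N(\varphi)$ is asymptotic to a nonzero multiple of $|y|^{-1}$ as $|y|\to\infty$, for every $x\neq0$.
\end{remark}

The proof in \cite{AA} paralinearizes the equation, and then uses two normal form transformations, a conjugation and a paradifferential modified energy. It is written for small slopes, and it takes smooth solutions from \cite{AA1} and the case $\alpha=1$ from \cite{AA2}. We use none of these, and cite only textbook facts about function spaces.

Our starting point is that the adjoint of the linearized operator obeys the chain rule, up to an explicit integral of a Taylor remainder. Two elementary differential equations then single out the functions
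\[
w=(1+\varphi_x^2)^{-1/2},\qquad \theta=\arctan\varphi_x,
\]
for which the leading errors cancel. As a result, arclength derivatives of the tangent angle $\theta$ satisfy energy estimates without any correction terms. The same calculation, with an averaged weight, bounds the difference of two rough solutions. Fractional regularity follows by interpolation between these two bounds.

Several ingredients come from earlier work. The weight $w$ is the symbol of the modified energy in \cite{AA}, which for SQG goes back to \cite{HSZ1}; here it acts by ordinary multiplication. The form of the balanced energy estimate, and the use of Besov norms of differences at the endpoint, are also from \cite{AA}. Tangent angle and arclength are classical variables for interfaces \cite{HLS}. The cancellations they produce for patches are used in \cite{G,GNP,CS} and in the curvature equation of Kiselev-Luo \cite{KL}. Our chain rule is an analogue of the pointwise identity of C\'ordoba-C\'ordoba \cite{CC} for the fractional Laplacian. The final interpolation is the Bona-Smith argument \cite{BS} with Tao's frequency envelopes \cite{T}, as presented in \cite{IT,ABITZ}.

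\subsection{Outline of the paper}
Section~\ref{s:notation} collects notation and direct bounds on the nonlinearity. Section~\ref{s:chain} contains the chain rule and the two cancellations. We apply them to differences in Section~\ref{s:diff} and to higher derivatives in Section~\ref{s:high}. Section~\ref{s:lwp} proves Theorem~\ref{t:main} for $s_0\ge0$. Appendix~\ref{a:euler} supplies the energy estimates for $\alpha=0$, where no cancellation is needed. Appendix~\ref{a:low} treats $s_0<0$ and proves Proposition~\ref{p:sharp}.

\section{Notation and classical estimates}\label{s:notation}

Until Appendix~\ref{a:low} we assume the hypotheses of Theorem~\ref{t:main} and $s_0\ge0$. Set
\[
\beta=\tfrac\alpha2\quad(\alpha>0),\qquad \beta=\min(\tfrac12,s-\tfrac32)\quad(\alpha=0),\qquad s_*=\tfrac32+\beta\le s .
\]
Constants may depend on $\alpha$ and on the regularity indices. Further dependence is shown as $C(M)$ or $\lesssim_M$.

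\subsection{Function spaces}
For $r\ge0$ let $X^r$ be the Hilbert space with norm
\[
\|f\|_r=\big\||\xi|^{s_0}\langle\xi\rangle^{r-s_0}\hat f\big\|_{L^2}.
\]
Then $X^s=\dot H^{s_0}\cap\dot H^s$, $L^2\subset X^0$, and $H^\infty=\bigcap_mH^m$ is dense in every $X^r$. Let $S$ be the Fourier projection onto $|\xi|\le1$. The symbol of $L$ is imaginary and is $O(|\xi|^{\alpha/2}\langle\xi\rangle)$, so by \eqref{range},
\begin{equation}\label{Lbound}
\|Lf\|_0+\|\D_xLf\|_{H^{-1/2}}\lesssim\|f\|_{s_*}.
\end{equation}

We use the Gagliardo-Nirenberg inequality \cite{N},
\begin{equation}\label{GN}
\|\D^jf\|_{L^{qm/j}}\lesssim\|f\|_{L^\infty}^{1-j/m}\|\D^mf\|_{L^q}^{j/m},\qquad 1\le j\le m,\quad 2\le q<\infty,
\end{equation}
and the following facts from \cite[Chapter 2]{BCD}. For $r>\frac12$, the space $H^r$ is an algebra, on which composition with a smooth function vanishing at $0$ is Lipschitz on bounded sets. For $2\le q<\infty$ we have $\dot B^0_{q,2}\subset L^q$. For $0<\gamma<1$ we have $\dot H^{1/2+\gamma}\subset\dot B^\gamma_{\infty,2}\subset\dot C^\gamma$, and
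\begin{equation}\label{besov}
\|f\|_{\dot B^\gamma_{q,2}}^2\approx\int\|\Delta_yf\|_{L^q}^2\frac{dy}{|y|^{1+2\gamma}},\qquad 2\le q\le\infty .
\end{equation}

Let $Y=L^\infty\cap\dot H^{1/2}$, which contains the constants. By \eqref{besov}, $Y$ is an algebra, and composition with a smooth function is bounded and Lipschitz on bounded subsets of $Y$. For $f,g\in H^1$,
\begin{equation}\label{Yfacts}
\|f\|_Y^2\lesssim\|f\|_{L^2}\|f\|_{\dot H^1},\qquad \Big|\int fg_x\,dx\Big|\lesssim\|f\|_Y\|g\|_Y .
\end{equation}
Since $s_0<\frac32$, we have $\|\delta^yf\|_Y\le\|f_x\|_Y\lesssim\|f\|_r$ for $r>\frac32$. Finally, Plancherel's theorem and \eqref{besov} give
\begin{equation}\label{Ydiff}
\int\|\Delta_yf\|_Y^2\frac{dy}{|y|^{1+2\gamma}}\lesssim\|f\|_{\dot H^{1/2+\gamma}}^2,\qquad 0<\gamma<1 .
\end{equation}

\subsection{Difference quotients and the nonlinearity}

\begin{lemma}\label{l:tri}
Let $\omega(y)=\min(1,|y|^\beta)$. Then
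\[
\|\Delta_yh_x\|_Y\lesssim\omega(y)\|h\|_{s_*},\qquad
\int|y|^{-\alpha}\omega(y)\|\delta^yf\|_Y\|\delta^yg\|_Y\,dy\lesssim\|f\|_{s_*}\|g\|_{s_*}.
\]
If $s_0\le1$, the first bound also holds with $L^2$ in place of $Y$.
\end{lemma}

\begin{proof}
The bounds on $\Delta_yh_x$ follow from Plancherel's theorem and the embeddings above. The integral over $|y|\le1$ is controlled because $\beta-\alpha>-1$. For $|y|\ge1$ use Cauchy-Schwarz and \eqref{Ydiff} with $\gamma=\max(s_0,1)-\frac12$, noting that $1+2\gamma\le2+\alpha$ by \eqref{range}.
\end{proof}

\begin{lemma}\label{l:N}
a) The map $N:X^{s_*}\to Y\cap X^0$ is Lipschitz on bounded sets. So is $N:H^m\to H^{m-1-\beta}$ for real $m\ge3$.

b) Let $\varphi,f\in H^\infty$ with $\|\varphi\|_{s_*}\le M$. Then $Q(\varphi,\cdot)$ is a symmetric operator on $H^\infty$, $\langle N(\varphi),\varphi\rangle=0$, $N'(\varphi)f=\D_xQ(\varphi,f)$, and
\begin{equation}\label{Qlow}
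\|\D_xQ(\varphi,f)\|_0\lesssim_M\|f\|_{s_*},\qquad \|S\D_xQ(\varphi,f)\|_{L^2}\lesssim_M\|f\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the integrand gives
\[
N'(\varphi)f=\int|y|^{-\alpha}\big(F'(\delta^y\varphi)\,\delta^yf\,\Delta_y\varphi_x+F(\delta^y\varphi)\,\Delta_yf_x\big)\,dy .
\]
For $\varphi,f\in H^\infty$ this equals $\D_xQ(\varphi,f)$, because $\delta^yf\,\Delta_y\varphi_x=\delta^y\varphi_x\,\Delta_yf$. Since $F(0)=F'(0)=0$, Lemma~\ref{l:tri} shows that the integrals for $N$ and $N'$ converge absolutely on $X^{s_*}$, and that $\|N'(\varphi)f\|_Y\lesssim_M\|f\|_{s_*}$. If $s_0>1$ then $Y$ maps continuously into $X^0$. If $s_0\le1$, the same bound holds in $L^2\subset X^0$. This proves the first claim in a) and the first bound in \eqref{Qlow}.

The map $\varphi\mapsto F(\delta^y\varphi)$, from a bounded subset of $H^m$ to $H^{m-1}$, has Lipschitz constant $O(\langle y\rangle^{-2})$. Also $\|\Delta_yv\|_{H^{m-1-\beta}}\lesssim\omega(y)\|v\|_{H^{m-1}}$. This gives the rest of a), and shows that $Q(\varphi,\cdot)$ preserves $H^\infty$.

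The substitution $(x,y)\mapsto(x+y,-y)$ leaves $p=\delta^y\varphi$ unchanged, so
\[
\langle Q(\varphi,f),g\rangle=-\frac12\iint|y|^{-\alpha}F(p)\,\Delta_yf\,\Delta_yg\,dx\,dy .
\]
This is symmetric in $f$ and $g$. For $f=\varphi_x$ and $g=\varphi$, the integrand $|y|^{2-\alpha}F(p)pp_x$ is an $x$-derivative, which gives $\langle N(\varphi),\varphi\rangle=0$ as in \cite{AA}. Finally, the adjoint of $S\D_xQ(\varphi,\cdot)$ is $-Q(\varphi,\D_xS\,\cdot)$. It is bounded on $L^2$ by Lemma~\ref{l:tri}, since $\|\Delta_y\D_xSg\|_{L^2}\lesssim\omega(y)\|g\|_{L^2}$.
\end{proof}

By \eqref{Lbound} and Lemma~\ref{l:N}, every solution $\varphi\in C([0,T];X^{s_*})$ satisfies
\begin{equation}\label{timereg}
\D_t\varphi\in C([0,T];X^0),\qquad \D_t\varphi_x\in C([0,T];H^{-1/2}).
\end{equation}
If $\|\varphi\|_{s_*}\le M$ on $[0,T]$, then interpolation gives
\begin{equation}\label{holder}
\|\varphi(t)-\varphi(0)\|_r\lesssim_M t^{1-r/s_*},\qquad 0\le r\le s_* .
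\end{equation}

\section{The chain rule and the null structure}\label{s:chain}

In this section and the next two we take $\alpha>0$. Unless stated otherwise, we compute at a fixed time with functions in $H^\infty$, and $\D_t\varphi$ stands for $L\varphi+N(\varphi)$. In particular, no existence theorem is presupposed.

We treat two settings at once. For a \emph{single solution} $\varphi$, put
\[
U=u=\varphi_x,\qquad p=\delta^y\varphi,\qquad k(p)=1-F(p).
\]
For a \emph{pair of solutions} $\varphi_1,\varphi_2$, put $u_j=\D_x\varphi_j$ and
\[
U=(u_1,u_2),\qquad p=(\delta^y\varphi_1,\delta^y\varphi_2),\qquad k(p)=1-\int_0^1F(\tau p_1+(1-\tau)p_2)\,d\tau .
\]
In both cases $k$ is smooth and even, and $0<k\le1$. Primes denote gradients. Define
\[
\cQ v=\int|y|^{-\alpha}(1-k(p))\Delta_yv\,dy,\qquad P=\D_t-L-\D_x\cQ,\qquad \tP=\D_t-L-\cQ\D_x .
\]
By Lemma~\ref{l:N}, $Pu=0$ for a single solution and $P(\varphi_1-\varphi_2)=0$ for a pair. Since $\cQ$ is symmetric,
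\begin{equation}\label{adjoint}
P\D_x=\D_x\tP,\qquad \frac d{dt}\langle f,g\rangle=\langle\tP f,g\rangle+\langle f,Pg\rangle .
\end{equation}

Errors will be expressed through a signed measure and two increments,
\[
d\mu=|y|^{-\alpha}\frac{dy}y,\qquad \eta_1=\Delta_yU,\qquad \eta_2=p-U=\int_0^1\Delta_{\tau y}U\,d\tau .
\]
We write $O_m$ for any smooth function of $(U,\eta)$ that vanishes to order $m$ at $\eta=0$. Equivalently, $O_m$ is a finite sum of products of $m$ components of $\eta$ and a smooth function of $(U,\eta)$. The control norms are
\[
A=\|U\|_{L^\infty},\qquad B=\|U\|_{\dot B^{\beta}_{\infty,2}},
\]
and both are bounded by the $X^{s_*}$ norms of the solutions. Since $\alpha=2\beta$, \eqref{besov} and Minkowski's inequality give, for $a\ge0$ and $2\le q\le\infty$,
\begin{equation}\label{eta}
\int\|\D_x^a\eta\|_{L^q_x}^2\,d|\mu|\lesssim\|U\|_{\dot B^{a+\beta}_{q,2}}^2,\qquad\text{and hence}\qquad \int\|O_2\|_{L^\infty_x}\,d|\mu|\lesssim_AB^2 .
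\end{equation}

\begin{lemma}[Chain rule]\label{l:chain}
Let $v\in H^\infty$, let $V$ be a vector with components in $\R+H^\infty$, and let $f$ be smooth. With the convention $L1=0$,
\begin{align}
\tP v&=Pv-\int k'(p)\cdot\Delta_yU\,\Delta_yv\,d\mu,\label{comm}\\
\tP f(V)&=f'(V)\cdot\tP V+\int\big(\alpha k(U)+O_1\big)\big(\Delta_yf(V)-f'(V)\cdot\Delta_yV\big)\,d\mu .\label{chain}
\end{align}
\end{lemma}

\begin{proof}
The first identity holds because $\tP-P=[\D_x,\cQ]$ and $\D_xp=\Delta_yU/y$.

For the second, let $c_\rho=2\rho^{1-\alpha}/(1-\alpha)$ if $\alpha\ne1$. If $\alpha=1$, let $c_\rho=2\log\rho+2\gamma_E$, where $\gamma_E$ is Euler's constant. By the classical cosine integrals,
\[
i\xi\Big(\int_{|y|<\rho}\frac{1-\cos\xi y}{|y|^\alpha}\,dy-c_\rho\Big)
\]
differs from the symbol of $L$ by $i\xi\int_{|y|>\rho}|y|^{-\alpha}\cos\xi y\,dy$, which is $O(\rho^{-\alpha})$ uniformly in $\xi$. Hence, with $K=|y|^{-\alpha}k(p)$,
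\[
\tP g=\D_tg+\lim_{\rho\to\infty}\Big(c_\rho g_x+\int_{|y|<\rho}K\,\Delta_yg_x\,dy\Big).
\]
The operator $\D_t+c_\rho\D_x$ obeys the chain rule exactly. The remainder $r=\Delta_yf(V)-f'(V)\cdot\Delta_yV$ satisfies
\[
\Delta_y\D_xf(V)-f'(V)\cdot\Delta_yV_x=\D_yr,\qquad |r|\lesssim\min(1,y^2).
\]
As $0<\alpha<2$, we may integrate by parts with no boundary terms at $0$ or at infinity:
\[
\tP f(V)-f'(V)\cdot\tP V=-\int r\,\D_yK\,dy .
\]
Finally, $\D_yp=(\eta_1-\eta_2)/y$, so
\[
-\D_yK\,dy=\big(\alpha k(p)-k'(p)\cdot(\eta_1-\eta_2)\big)\,d\mu=(\alpha k(U)+O_1)\,d\mu .\qedhere
\]
\end{proof}

\begin{proposition}\label{p:null}
Let $W=k^{1/\alpha}$ and $w=W(U)$.

a) In both settings,
\begin{align}
\tP(wv)&=wPv+v\tP w+\int O_2\,\Delta_yv\,d\mu,\label{weight}\\
\tP w&=W'(U)\cdot\tP U+\int O_2\,d\mu .\label{Pw}
\end{align}

b) For a single solution, with $\theta=\arctan u$,
\begin{equation}\label{single}
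\tP u=\int O_2\,d\mu,\qquad \tP w=\int O_2\,d\mu,\qquad \tP\theta=\int O_3\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{chain} to the product $wv$, whose Taylor remainder is $\Delta_yw\,\Delta_yv$, and then use \eqref{comm}. This gives
\[
\tP(wv)=wPv+v\tP w+\int\Big((\alpha kW'-Wk')(U)\cdot\Delta_yU+O_2\Big)\Delta_yv\,d\mu .
\]
Since $\alpha kW'=Wk'$, we obtain \eqref{weight}. Formula \eqref{Pw} is a special case of \eqref{chain}.

For a single solution $Pu=0$, so \eqref{comm} reads $\tP u=-\int k'(p)(\Delta_yu)^2\,d\mu$. Then \eqref{chain} gives, for every smooth $f$,
\[
\tP f(u)=\int\Big(\big(\tfrac\alpha2kf''-k'f'\big)(u)\,(\Delta_yu)^2+O_3\Big)\,d\mu .
\]
The integrand is always $O_2$. It is $O_3$ when $f'=k^{2/\alpha}=(1+u^2)^{-1}$.
\end{proof}

\section{Energy estimates for differences}\label{s:diff}

\begin{proposition}\label{p:diff}
Let $\varphi_1,\varphi_2\in C([0,T];X^{s_*})$ be solutions with $\|\varphi_j\|_{s_*}\le M$ and $\|\D_x\varphi_j\|_{L^\infty}\le A_0$ on $[0,T]$. Then
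\[
\|\varphi_1(t)-\varphi_2(t)\|_0\le C(A_0)e^{C(M)t}\|\varphi_1(0)-\varphi_2(0)\|_0 .
\]
\end{proposition}

\begin{proof}
We use the notation for a pair. Split $v=\varphi_1-\varphi_2$ into $\ell=Sv$ and $z=v-\ell$, and set
\[
\cE=\|\ell\|_0^2+\int wz^2\,dx\approx_{A_0}\|v\|_0^2 .
\]
By Gr\"onwall's inequality it suffices to prove
\begin{equation}\label{Ediff}
\frac d{dt}\cE\lesssim_M\|v\|_0^2 .
\end{equation}
In steps i) and ii) we assume $\varphi_j\in H^\infty$.

\smallskip
i) Projecting the equation $Pv=0$ gives
\[
(\D_t-L)\ell=S\D_x\cQ\ell+S\D_x\cQ z,\qquad Pz=(1-S)\D_x\cQ\ell-S\D_x\cQ z .
\]
The bounds \eqref{Qlow} hold for $\cQ$ by averaging, and $\|\ell\|_{s_*}\lesssim\|v\|_0$. Hence $\frac d{dt}\|\ell\|_0^2\lesssim_M\|v\|_0^2$ and $\|Pz\|_{L^2}\lesssim_M\|v\|_0$. By \eqref{adjoint} and \eqref{weight},
\[
\frac d{dt}\int wz^2\,dx=2\langle wz,Pz\rangle+\iint O_2\,z\,\Delta_yz\,dx\,d\mu+\langle\tP w,z^2\rangle .
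\]
In view of \eqref{eta} and \eqref{Pw}, it remains to bound $\langle W'(U)\cdot\tP U,z^2\rangle$.

\smallskip
ii) Since $k'(0)=0$, we can write $k(p)-k(p_j,p_j)=h_j(p)(p_1-p_2)$ with $h_j$ smooth and $h_j(0)=0$. Note that $p_1-p_2=\delta^yv$. Comparing $\tP$ with the operator for the single solution $\varphi_j$, and using \eqref{single}, we find
\[
\tP u_j=\int O_2\,d\mu+\int h_j(p)\,\Delta_yv\,\D_x\Delta_yu_j\,d\mu .
\]
The first integral is bounded by \eqref{eta}. By \eqref{Yfacts} and the algebra property of $Y$, the second contributes at most
\[
C(M)\,\|z\|_{L^2}\|z\|_{\dot H^1}\int\|p\|_Y\big(\|\Delta_y\ell\|_Y+\|\Delta_yz\|_Y\big)\|\Delta_yu_j\|_Y\,d|\mu| .
\]
The part of the last integral containing $\ell$ is $\lesssim_M\|v\|_0$ by Lemma~\ref{l:tri}. The part containing $z$ is $\lesssim_M\|z\|_{\dot H^{s_*-1}}$ by Cauchy-Schwarz and \eqref{Ydiff} with $\gamma=\beta$. Now \eqref{Ediff} follows from $\|z\|_{H^{s_*}}\lesssim M$ and the interpolation inequality
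\[
\|z\|_{\dot H^1}\|z\|_{\dot H^{s_*-1}}\le\|z\|_{L^2}\|z\|_{\dot H^{s_*}} .
\]

iii) For solutions in $C([0,T];X^{s_*})$, \eqref{timereg} shows that $\cE$ is $C^1$ in time, with
\[
\frac d{dt}\cE=2\langle\ell,\ell_t\rangle_{X^0}+2\langle wz,z_t\rangle+\langle U_t,W'(U)z^2\rangle_{H^{-1/2},H^{1/2}} .
\]
To justify the last term, write $w(t+h)-w(t)=g_h\cdot(U(t+h)-U(t))$ by the fundamental theorem of calculus. Then $g_h\to W'(U(t))$ in $Y$, so $g_hz^2\to W'(U)z^2$ in $H^{1/2}$.

Once the equation is substituted for the time derivatives, the right side is a continuous function of $(\varphi_1,\varphi_2)\in X^{s_*}\times X^{s_*}$, by \eqref{Lbound} and Lemma~\ref{l:N}. The fixed time inequality \eqref{Ediff} therefore extends from $H^\infty$ by density.
\end{proof}

\section{Higher order energy estimates}\label{s:high}

For a single solution and an integer $n\ge1$, define
\[
v_1=\D_x\theta,\qquad v_{n+1}=\D_x(wv_n),\qquad E_n=\int wv_n^2\,dx .
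\]
If $\sigma$ denotes arclength on the front, then $\D_\sigma=w\D_x$ and $E_n=\int(\D_\sigma^n\theta)^2\,d\sigma$.

A \emph{monomial of weight} $m\ge1$ in a vector $V$ is an expression
\[
\cM=g(V)\,\D_x^{m_1}V_{i_1}\cdots\D_x^{m_l}V_{i_l},\qquad g\text{ smooth},\quad m_j\ge1,\quad \sum m_j=m .
\]
For example, $v_n$ is a sum of monomials of weight $n$ in $u$. If $V=u$ or $V=(u,\eta)$, then $\|\D_x^jV\|_{L^r_x}\lesssim\|\D^ju\|_{L^r}$ uniformly in $y$. Hence H\"older's inequality and \eqref{GN} give
\begin{equation}\label{mono}
\|\cM\|_{L^q_x}\lesssim_A\|\D^mu\|_{L^q},\qquad 2\le q<\infty .
\end{equation}

\begin{proposition}\label{p:high}
For every $n\ge1$ we have:
\begin{enumerate}
\item[a)] Norm equivalence: $E_n\approx_A\|u\|_{\dot H^n}^2$.
\item[b)] Energy estimate: $|\frac d{dt}E_n|\lesssim_AB^2E_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The upper bound is \eqref{mono}. Conversely, $\D_x^nu=(\sec\theta\,\D_\sigma)^n\tan\theta$ is a sum of monomials of weight $n$ in $\theta$, with derivatives taken in $\sigma$. Since $|\theta|\le\arctan A<\frac\pi2$ and $d\sigma\approx_Adx$, the same estimate in the variable $\sigma$ gives the lower bound.

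b) By \eqref{adjoint}, \eqref{weight}, \eqref{single} and \eqref{eta},
\[
\Big|\frac d{dt}E_n-2\langle wv_n,Pv_n\rangle\Big|\lesssim_AB^2E_n .
\]
So we need $\|Pv_n\|_{L^2}\lesssim_AB^2\|u\|_{\dot H^n}$. Proposition~\ref{p:null} and $P\D_x=\D_x\tP$ give
\[
Pv_1=\D_x\int O_3\,d\mu,\qquad Pv_{n+1}=\D_x\Big(wPv_n+\int\big(O_2\,v_n+O_2\,\Delta_yv_n\big)\,d\mu\Big).
\]
Because $u(x+y)=u+\eta_1$, the function $\Delta_yv_n$ is a sum of monomials of weight $n$ in $(u,\eta)$. By induction and the Leibniz rule, $Pv_n$ is therefore a finite sum of terms
\begin{equation}\label{terms}
\int\D_x^a\eta_i\;\D_x^b\eta_j\;\cM\,d\mu,\qquad a,b\ge0,\quad a+b+m=n,
\end{equation}
where $\cM$ is a monomial of weight $m\ge1$ in $(u,\eta)$.

The numbers
\[
\tau_1=\frac a{n-\beta},\qquad \tau_2=\frac b{n-\beta},\qquad \tau_3=\frac{m-\beta}{n-\beta}>0
\]
sum to $1$. Put $q_i=2/\tau_i\in[2,\infty]$. We apply H\"older's inequality in $x$ and Cauchy-Schwarz in $y$, followed by \eqref{eta}, \eqref{mono} and $\dot B^0_{q_3,2}\subset L^{q_3}$. This bounds the $L^2$ norm of \eqref{terms} by
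\[
C(A)\,\|u\|_{\dot B^{a+\beta}_{q_1,2}}\|u\|_{\dot B^{b+\beta}_{q_2,2}}\|u\|_{\dot B^{m}_{q_3,2}} .
\]
H\"older's inequality on dyadic blocks gives
\[
\|u\|_{\dot B^{\beta+\tau(n-\beta)}_{2/\tau,2}}\lesssim B^{1-\tau}\|u\|_{\dot H^n}^{\tau},\qquad 0\le\tau\le1 .
\]
Using this with $\tau=\tau_1,\tau_2,\tau_3$ bounds the product by $C(A)B^2\|u\|_{\dot H^n}$.
\end{proof}

Below we only need part a) and the weaker bound
\begin{equation}\label{weak}
\frac d{dt}E_n\lesssim_M\|\varphi\|_{n+1}^2\qquad\text{when }\|\varphi\|_{s_*}\le M .
\end{equation}
Lemma~\ref{l:N} also gives $\frac d{dt}\|\varphi\|_0^2\lesssim_M\|\varphi\|_{s_*}^2$. For integers $n\ge4$ we may thus apply Gr\"onwall's inequality to $\|\varphi\|_0^2+E_{n-1}\approx_A\|\varphi\|_n^2$. We conclude that $H^\infty$ solutions with $\|\varphi\|_{s_*}\le M$ and $A\le A_0$ on $[0,t]$ satisfy
\begin{equation}\label{tame}
\|\varphi(t)\|_n\le C(A_0)e^{C(M)t}\|\varphi(0)\|_n .
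\end{equation}

\section{Local well-posedness}\label{s:lwp}

Here $\alpha\in[0,2)$. When $\alpha=0$ we take $w=1$ and $\theta=u$ in the definitions of the energies; Proposition~\ref{p:diff}, \eqref{weak} and \eqref{tame} then hold by Appendix~\ref{a:euler}.

\subsection{Smooth solutions}

\begin{proposition}\label{p:smooth}
Each $\varphi_0\in H^\infty$ gives rise to a unique maximal solution $\varphi\in C^1([0,T^*);H^\infty)$. If $T^*<\infty$, then $\|\varphi(t)\|_4$ is unbounded on $[0,T^*)$.
\end{proposition}

\begin{proof}
Add $\epsilon\varphi_{xx}$ to the right side of \eqref{front}, where $0<\epsilon\le1$. By Lemma~\ref{l:N}, $N$ loses $1+\beta<2$ derivatives. The semigroup $e^{t(L+\epsilon\D_x^2)}$ gains $r$ derivatives at the cost of $O_\epsilon(t^{-r/2})$ for $t\le1$, which is integrable when $r<2$. The contraction principle thus gives a solution that persists while its $H^4$ norm is bounded. Iterating Duhamel's formula shows that it is $C^1$ in time with values in $H^\infty$. Its $L^2$ norm is nonincreasing by Lemma~\ref{l:N}.

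The derivative of $E_n$ is the quantity bounded in \eqref{weak}, plus $\epsilon$ times its derivative along the flow $u_t=u_{xx}$. We estimate the latter, with constants depending on $n$ and $\|\varphi\|_{H^4}$. Along this flow $w_x$ and $w_t$ are bounded, and $(\D_t-\D_x^2)v_n$ is a sum of monomials of weight $n+2$ with at least two differentiated factors. By \eqref{GN} applied to $u_x$, their $L^2$ norms are at most $C\|u\|_{H^{n+1}}$. Moreover,
\[
\int wv_n\D_x^2v_n\,dx=-\int w^{-1}v_{n+1}(v_{n+1}-w_xv_n)\,dx .
\]
Since $w\le1$, the derivative of $E_n$ along this flow is at most
\[
-2E_{n+1}+C\|u\|_{H^n}\|u\|_{H^{n+1}}\le C'\|u\|_{H^n}^2,
\]
where we used the norm equivalence and Young's inequality.

For $n\ge3$, the quantities $Z_n=\|\varphi\|_{L^2}^2+E_n\approx_A\|\varphi\|_{H^{n+1}}^2$ therefore satisfy
\[
\frac d{dt}Z_n\le C_n(\|\varphi\|_{H^4})Z_n
\]
uniformly in $\epsilon$. In addition, $|\frac d{dt}A|\lesssim\|\varphi_t\|_{H^2}\le C(\|\varphi\|_{H^4})$ almost everywhere. The sum $A+Z_3$ controls $\|\varphi\|_{H^4}$, so it stays bounded on an interval $[0,T]$ that depends only on $\|\varphi_0\|_{H^4}$. On this interval the solutions are bounded in $C^1([0,T];H^m)$ for each $m$.

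By the Arzel\`a-Ascoli theorem, along a sequence $\epsilon\to0$ they converge locally uniformly with all $x$-derivatives. The linear terms converge weakly, and $N$ converges by dominated convergence. The limit is an $H^\infty$ solution of \eqref{front}, and it is unique by Proposition~\ref{p:diff}. Its $L^2$ norm is conserved, so a bound on $\|\varphi\|_4$ gives a bound in $H^4$ and allows the solution to be continued.
\end{proof}

\subsection{Rough solutions}

\begin{proof}[Proof of Theorem~\ref{t:main} for $s_0\ge0$]
Let $\Pi_0=S$, and for $j\ge1$ let $\Pi_j$ be the Fourier projection onto $2^{j-1}<|\xi|\le2^j$. To data with $\|\varphi_0\|_s<R$ we attach the frequency envelope
\[
c_j=\sum_{i\ge0}2^{-|i-j|/2}\|\Pi_i\varphi_0\|_s .
\]
It satisfies $\|c\|_{\ell^2}\le6R$ and $c_j\le2^{|i-j|/2}c_i$, and $c\in\ell^2$ depends continuously on $\varphi_0\in X^s$. Fix an integer $n\ge\max(4,s+1)$.

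\smallskip
i) Suppose first that $\varphi_0\in L^2$ has compact Fourier support. Let $\varphi^j$ be the smooth solution with data $\Pi_{\le j}\varphi_0$, and let $\varphi^{-1}=0$. Let $M>R$ be a constant to be chosen. Suppose that $\varphi^0,\dots,\varphi^J$ exist and have $X^s$ norm at most $M$ on an interval $[0,T']\subset[0,T]$.

If $T=T(M)$ is small, then \eqref{holder} with $\frac32<r<s_*$ bounds their slopes by $CR+1$. We may also assume that the exponential factors in Proposition~\ref{p:diff} and \eqref{tame} are at most $2$. These two estimates then give, with constants independent of $M$,
\[
\|\varphi^j-\varphi^{j-1}\|_0\lesssim_R2^{-js}c_j,\qquad \|\varphi^j-\varphi^{j-1}\|_n\lesssim_R2^{j(n-s)}c_j,\qquad 0\le j\le J .
\]
Using the first bound for $i\le j$ and the second for $i>j$, we get
\[
\|\Pi_i(\varphi^j-\varphi^{j-1})\|_s\lesssim_R2^{-|i-j|}c_j\le2^{-|i-j|/2}c_i .
\]
Summing in $j$ yields a constant $C_0=C_0(R)\ge1$ such that on $[0,T']$,
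\begin{equation}\label{envelope}
\|\Pi_i\varphi^J\|_s\le C_0c_i,\qquad \|\varphi^J\|_s\le6C_0R .
\end{equation}

Choose $M=7C_0R$, which fixes $T=T(R)$. Then \eqref{envelope} improves the assumed bound, while \eqref{tame} and Proposition~\ref{p:smooth} exclude breakdown as long as that bound holds. By induction on $J$ and continuity in time, every $\varphi^J$ exists on $[0,T]$ and satisfies \eqref{envelope}. For large $J$, its data is $\varphi_0$.

\smallskip
ii) Data as in i) are dense in the ball $\|\varphi_0\|_s<R$. Take any sequence of them that converges in $X^s$. The solutions form a Cauchy sequence in $C([0,T];X^0)$ by Proposition~\ref{p:diff}. The envelopes converge in $\ell^2$, so by \eqref{envelope} the high frequency tails of the solutions are uniformly small in $X^s$. Hence the solutions converge in $C([0,T];X^s)$.

Since this holds for every convergent sequence, the solution map extends continuously to the whole ball, with norm at most $M$. The limits solve \eqref{front} by \eqref{Lbound} and Lemma~\ref{l:N}. Uniqueness in $C([0,T];X^s)$ follows from Proposition~\ref{p:diff}.
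\end{proof}

\appendix

\section{Euler fronts}\label{a:euler}

Let $\alpha=0$, so that $s_0\le1$. Define $U,p,k,\cQ,P,\tP$ as in Section~\ref{s:chain}, but take $w=1$ and $\theta=u$. Then $E_n=\|\D^nu\|_{L^2}^2$, and the identities \eqref{adjoint} and \eqref{comm} remain valid. If the solutions have $X^{s_*}$ norm at most $M$, then $\|U\|_{L^2\cap L^\infty}\lesssim M$, and so
\[
\|k'(p)\|_{L^\infty_x}\lesssim\|p\|_{L^\infty_x}\lesssim M\langle y\rangle^{-1/2},\qquad \|\Delta_yU\|_{L^\infty}\lesssim M\omega(y).
\]
The product $\omega(y)\langle y\rangle^{-1/2}$ is integrable against $dy/|y|$. Therefore, for $z\in H^\infty$,
\begin{equation}\label{eulerL2}
\Big|\frac d{dt}\|z\|_{L^2}^2-2\langle z,Pz\rangle\Big|\lesssim_M\|z\|_{L^2}^2 .
\end{equation}
The bounds on $\ell$ and $Pz$ in step i) of Proposition~\ref{p:diff}, and the density argument in step iii), are unchanged. With \eqref{eulerL2} they prove that proposition for $\alpha=0$.

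For a single solution, $Pu=0$, \eqref{adjoint} and \eqref{comm} give
\[
P\D^nu=\sum_{j=0}^{n-1}\int\D_x^{n-j}\big(F'(p)\,\Delta_yu\,\D_x^j\Delta_yu\big)\,\frac{dy}y .
\]
By the Leibniz rule and \eqref{GN}, the $L^2_x$ norm of each integrand is at most
\[
C(A)\|\Delta_yu\|_{L^\infty}\big(\|p\|_{L^\infty_x}\|\D^nu\|_{L^2}+\|\D_x^np\|_{L^2_x}\big)\lesssim_M\omega(y)\langle y\rangle^{-1/2}\|\varphi\|_{n+1},
\]
since $\|\D_x^np\|_{L^2_x}\lesssim\langle y\rangle^{-1}\|\varphi\|_{n+1}$. Now \eqref{eulerL2} with $z=\D^nu$ proves \eqref{weak}, and \eqref{tame} follows as before.

\section{The low frequency index}\label{a:low}

Let $G(p)=\int_0^pF=\kappa p^3+O(p^5)$, where $\kappa>0$. For $\varphi\in H^s$ we have $N(\varphi)=\D_x\int y|y|^{-\alpha}G(\delta^y\varphi)\,dy$. Pairing $y$ with $-y$ and using $\delta^{-y}\varphi(x)=\delta^y\varphi(x-y)$, we obtain
\begin{equation}\label{Nhat}
\widehat{N(\varphi)}(\xi)=i\xi\int_0^\infty y^{1-\alpha}(1-e^{-i\xi y})\,\widehat{G(\delta^y\varphi)}(\xi)\,dy .
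\end{equation}
The map $\varphi\mapsto G(\delta^y\varphi)$, from a bounded subset of $H^s$ to $L^1$, has Lipschitz constant $O(\langle y\rangle^{-3})$.

\begin{proof}[Proof of Theorem~\ref{t:main} for $-\frac52<s_0<0$]
Since $\dot H^{s_0}\cap\dot H^s\subset H^s$, the case $s_0=0$ gives a unique solution in $C([0,T];H^s)$, continuous in the data. Insert $|1-e^{-i\xi y}|\le2|\xi y|^{1-\epsilon}$ in \eqref{Nhat}, with $\epsilon>0$ small. On bounded subsets of $H^s$ this gives
\[
|\widehat{N(\varphi_1)}(\xi)-\widehat{N(\varphi_2)}(\xi)|\lesssim|\xi|^{2-\epsilon}\|\varphi_1-\varphi_2\|_{H^s}.
\]
Hence $SN:H^s\to\dot H^{s_0}$ is Lipschitz on bounded sets. The remaining claims follow from
\[
S\varphi(t)=e^{tL}S\varphi_0+\int_0^te^{(t-\tau)L}SN(\varphi(\tau))\,d\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
i) \emph{Existence fails if $s_0\le-\frac52$.} We claim that $\xi^{-2}\widehat{N(\varphi)}(\xi)$ is bounded for $0<\xi<1$, uniformly on bounded subsets of $H^s$. We also claim that it has a limit $m(\varphi)$ as $\xi\downarrow0$, where $m$ is continuous on $H^s$ and not identically zero.

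For $\alpha>0$, dominated convergence in \eqref{Nhat} gives the bound and the continuous limit
\[
m(\varphi)=-\int_0^\infty y^{2-\alpha}\int G(\delta^y\varphi)\,dx\,dy .
\]
On $\xi_1+\xi_2+\xi_3=0$, the symmetric symbol of the cubic part of $m$ is a nonzero multiple of the continuous function $\int_0^\infty y^{-1-\alpha}\sum_j\sin(\xi_jy)\,dy$. At $(1,1,-2)$ this equals $2\int_0^\infty y^{-1-\alpha}\sin y\,(1-\cos y)\,dy$, which is positive because $y^{-1-\alpha}$ decreases. So $m\not\equiv0$.

For $\alpha=0$ and $y>1$, we first subtract $\kappa y^{-3}\Delta_y(\varphi^3)$ from $G(\delta^y\varphi)$. The $L^1_x$ norm of
\[
(\Delta_y\varphi)^3-\Delta_y(\varphi^3)=-3\varphi\,\varphi(\cdot+y)\,\Delta_y\varphi
\]
lies in $L^2_y$ by Young's inequality. Dominated convergence therefore applies to what remains, and gives a real, continuous contribution to $m$. The subtracted term contributes
\[
i\kappa\,\widehat{\varphi^3}(\xi)\int_1^\infty\frac{2\cos\xi y-2}{\xi y^2}\,dy\longrightarrow-i\pi\kappa\int\varphi^3\,dx ,
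\]
boundedly. This proves the claims.

By density, choose $\varphi_0$ with $\hat\varphi_0\in C_c^\infty(\R\setminus\{0\})$ and $m(\varphi_0)\ne0$. Let $\varphi$ be the unique $H^s$ solution. By Duhamel's formula, $\xi^{-2}\hat\varphi(t,\xi)$ has a nonzero limit as $\xi\downarrow0$ for all small $t>0$. Thus $\varphi(t)\notin\dot H^{s_0}$.

\smallskip
ii) \emph{Continuous dependence fails if $s_1:=1+\frac\alpha2<s_0<\frac32$.} Here $\alpha<1$. Fix a nonzero $\phi\in C_c^\infty(\R)$, and fix $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,3]$. The data
\[
\varphi_0^n=\phi+n^{(1+\alpha)/2}\psi(\cdot/n)
\]
are bounded in $\dot H^{s_1}\cap\dot H^s$ and converge to $\phi$ in $\dot H^{s_0}\cap\dot H^s$. Theorem~\ref{t:main}, with $s_1$ in place of $s_0$, gives uniformly bounded solutions $\varphi^n$ and $\varphi$ on a common time interval. Suppose that its conclusion also held for $s_0$. Then for a short time $\varphi^n\to\varphi$ in $\dot H^{s_0}\cap\dot H^s$, and the slopes $u^n$ converge uniformly to $u$.

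At each $(t,x)$, consider the positive measure $d\nu^n=|y|^{-\alpha}F(\delta^y\varphi^n)\,dy$ and its mass $b^n(t,x)$. Define $\nu$ and $b$ from $\varphi$ in the same way. The masses are uniformly bounded, by $\alpha<1$ and Lemma~\ref{l:tri} with index $s_1$. The densities converge in $L^1_{loc}(dy)$. We have
\[
N(\varphi^n)=\int u^n(x+y)\,d\nu^n-b^nu^n .
\]
As $u(t,\cdot)$ vanishes at infinity, the integral converges pointwise and boundedly to $\int u(x+y)\,d\nu$. Let $e$ be a weak-$*$ limit point of $b^n-b$ in $L^\infty_{t,x}$. Passing to the limit in the differentiated equation gives $\D_x(eu)=0$. Since $e$ is bounded and $u$ vanishes at infinity, it follows that $eu=0$.

On the other hand, \eqref{holder} and $\dot H^{s_1}\subset\dot C^{(1+\alpha)/2}$ give
\[
|\Delta_y(\varphi^n(t)-\varphi_0^n)|\lesssim t^{1-s_1/s_*}|y|^{(1+\alpha)/2}.
\]
So for small $t$, fixed $x$ and large $n$, we have $\delta^y\varphi^n\approx n^{(\alpha-1)/2}$ on $n\le y\le2n$. Consequently $\nu^n([n,2n])\ge c$, with $c>0$ independent of $t$ and $x$. Fatou's lemma on $|y|<n$ now gives $\liminf(b^n-b)\ge c$ pointwise, and hence $e\ge c$. Thus $u=0$ for small times, which contradicts the choice of $\phi$.
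\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} A. Ai and O.-N. Avadanei, \emph{Low regularity well-posedness for the generalized surface quasigeostrophic front equation}, Pure Appl. Anal. 8 (2026), 271--329; arXiv:2311.07551.

\bibitem{AA1} A. Ai and O.-N. Avadanei, \emph{Well-posedness for the surface quasi-geostrophic front equation}, arXiv:2212.00117.

\bibitem{AA2} A. Ai and O.-N. Avadanei, \emph{Low regularity solutions for the surface quasi-geostrophic front equation}, arXiv:2310.20143.

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}, arXiv:2410.06909.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).

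\bibitem{CS} S. Chen and Y. Sun, \emph{On SQG patches with $H^2$ regularity}, arXiv:2611.31923.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. 249 (2004).

\bibitem{CGI} D. C\'ordoba, J. G\'omez-Serrano and A. D. Ionescu, \emph{Global solutions for the generalized SQG patch equation}, Arch. Ration. Mech. Anal. 233 (2019).

\bibitem{G} F. Gancedo, \emph{Existence for the $\alpha$-patch model and the QG sharp front in Sobolev spaces}, Adv. Math. 217 (2008).

\bibitem{GNP} F. Gancedo, H. Q. Nguyen and N. Patel, \emph{Well-posedness for SQG sharp fronts with unbounded curvature}, arXiv:2105.10982.

\bibitem{GP} F. Gancedo and N. Patel, \emph{On the local existence and blow-up for generalized SQG patches}, Ann. PDE 7 (2021).

\bibitem{HLS} T. Y. Hou, J. S. Lowengrub and M. J. Shelley, \emph{Removing the stiffness from interfacial flows with surface tension}, J. Comput. Phys. 114 (1994).

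\bibitem{HS} J. K. Hunter and J. Shu, \emph{Regularized and approximate equations for sharp fronts in the surface quasi-geostrophic equation and its generalizations}, Nonlinearity 31 (2018).

\bibitem{HSZ1} J. K. Hunter, J. Shu and Q. Zhang, \emph{Global solutions of a surface quasigeostrophic front equation}, Pure Appl. Anal. 3 (2021).

\bibitem{HSZ2} J. K. Hunter, J. Shu and Q. Zhang, \emph{Global solutions for a family of GSQG front equations}, arXiv:2005.09154.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Local well-posedness for quasilinear problems: a primer}, arXiv:2008.05684.

\bibitem{KL} A. Kiselev and X. Luo, \emph{The $\alpha$-SQG patch problem is illposed in $C^{2,\beta}$ and $W^{2,p}$}, arXiv:2306.04193.

\bibitem{N} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa 13 (1959).

\bibitem{R} J. L. Rodrigo, \emph{On the evolution of sharp fronts for the quasi-geostrophic equation}, Comm. Pure Appl. Math. 58 (2005).

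\bibitem{T} T. Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. 224 (2001).

\end{thebibliography}

\end{document}
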